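\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bh}{\mathbf h}

\title[Two quartics and non-reduced components]
{Two quartics and non-reduced components of
the Hilbert scheme of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a maximal irreducible family of smooth connected space curves
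of degree $d>9$ and genus $g\ge 3d-18$ whose general member $C$ lies on a
smooth cubic surface. Nasu proved that $W$ supports a generically
non-reduced component of the Hilbert scheme whenever $h^1(\cI_C(3))=1$.
We give a short and elementary proof, in which no obstruction class is
computed. We write down two quartics that vanish on a first order
deformation of $C$, and show that one relation between them rules out
every extension to the second order.
\end{abstract}

\maketitle

\section{Introduction}

The first generically non-reduced component of a Hilbert scheme of smooth
curves was found by Mumford \cite{Mumford}. Its general member is a space
curve of degree $14$ and genus $24$ on a smooth cubic surface. The
component has dimension $56$, whereas its general tangent space has
dimension $57$.

Kleppe \cite{Kleppe87} placed this example in a general setting. Write
$H_{d,g}$ for the Hilbert scheme of smooth connected curves of degree $d$
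and genus $g$ in $\PP^3$. Among the irreducible closed subsets of
$H_{d,g}$ whose general member lies on a smooth cubic surface, we call the
maximal ones {\em maximal families}.

\begin{ques}
Which maximal families are irreducible components of $(H_{d,g})_{\red}$,
and along which of these is $H_{d,g}$ non-reduced?
\end{ques}

For $d>9$, a maximal family $W$ has dimension $d+g+18$, and the dimension
of the tangent space of $H_{d,g}$ at a general member $C$ of $W$ exceeds
this by $h^1(\cI_C(3))$ (see Lemma \ref{lem:dimension}). No component of
$H_{d,g}$ has dimension below $4d$, so only the range $g\ge 3d-18$ is of
interest. If $h^1(\cI_C(3))=0$, then $W$ is a generically smooth
component. The next case contains Mumford's curves. It was settled by
Nasu \cite[Theorem 1.2]{Nasu06}, and our purpose is to give a simpler
proof of his result.

\begin{thm}[Main Theorem]\label{thm:main}
Let $d>9$ and $g\ge 3d-18$, and let $W\subset H_{d,g}$ be a maximal family
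whose general member $C$ satisfies $h^1(\cI_C(3))=1$. Then
$\dim W=d+g+18$, the set $W$ is an irreducible component of
$(H_{d,g})_{\red}$, and $H_{d,g}$ is non-reduced at every point of $W$.
\end{thm}

Results of this type have been obtained in two ways. The global method of
Mumford excludes larger families by bounding their genus or dimension, or
by semicontinuity. It was developed by Kleppe and Ellia
(\cite{Kleppe87}, \cite{Ellia}, \cite[Appendix]{KO},
\cite[\S4]{Kleppe17}), and gives the theorem under additional numerical
hypotheses. The infinitesimal method shows that $H_{d,g}$ is singular at
$[C]$, by finding a first order deformation of $C$ that does not extend to
the second order. Curtin \cite{Curtin} did this for Mumford's curves, and
Fl{\o}ystad \cite{Floystad} detected such obstructions by cup products.

The proofs of the full theorem that we know are of the second kind, and
they compute the obstruction as a cohomology class. In \cite{Nasu06} the
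class is found by a {\v C}ech calculation and is followed through seven
cup product pairings. Mukai and Nasu \cite[Theorem 1.6]{MN} turned this
into a criterion for curves on any smooth projective threefold. Its proof
determines the polar part of a {\v C}ech cocycle on an open surface and
then compares cup products on the surface and on two curves. A version of
the criterion is applied in \cite{Nasu19}, whose results contain
Theorem \ref{thm:main}.

We also use the infinitesimal method, but we calculate only with global
sections. The cubic $S\supset C$ contains a line $E=\{x=y=0\}$ that meets
$C$ in a scheme $Z$ of length two. Write the equation of $S$ as $f=xB-yA$,
and let $\xi$ be a quadric that cuts out $Z$ on $E$. The two quartics
$$
F_1=xf-t\xi A \qquad\text{and}\qquad F_2=yf-t\xi B
$$
vanish on a deformation of $C$ over $k[t]/(t^2)$, and they satisfy
$$
yF_1-xF_2=t\xi f .
$$
If the deformation extends over $k[t]/(t^3)$, the coefficient of $t^2$ in
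this relation is an identity on $C$. We lift the identity to $S$ and
restrict it to $E$. There it says that $\xi$ is a linear combination of
$A$ and $B$. This is false for general $C$, because binary quadratic forms
make up a space of dimension three.

The overall strategy is that of Curtin and Nasu, and the idea of testing a
flat deformation on a relation among equations is classical. The rational
section $A/x=B/y$, the quadric $\xi$, the condition imposed on $Z$ and the
divisor $2E+\Delta$ of Claim \ref{claim:delta} all come from
\cite{Nasu06}, where the same polynomial relation is used to write down a
cocycle. (The rational section is the one that defines the classical
unprojection of $E$; see \cite[\S2.1]{Nasu26}.) What we add is the
argument of \S\S3.2--3.3, which replaces the obstruction calculus. We also
obtain $E$ and $\Delta$ directly from short exact sequences. Hence we do
not need the plane model of $S$, the Weyl group, the description of fixed
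parts of linear systems, or the classification of maximal families by
$7$-tuples of integers. No result of \cite{Nasu06}, \cite{MN} or
\cite{Nasu19} is assumed.

\section*{Notation and Conventions}

As in \cite{Nasu06}, the ground field $k$ is algebraically closed of
characteristic $0$. For a curve $C\subset\PP^3$, the symbols $\cI_C$,
$\cN_C$ and $\omega_C$ stand for its ideal sheaf, normal sheaf and
dualizing sheaf. The letter $S$ always denotes a smooth cubic surface,
$\bh$ its hyperplane class, and $\cN_{C/S}$ the normal sheaf of a curve
$C$ in $S$. Intersections are scheme-theoretic. We often use one letter
for a section and for its restrictions.

\section{Preliminaries}

\subsection{}\label{sub:deformations}
We list the general facts on Hilbert schemes that we use; see
\cite[I.2]{Kollar}. Let $C_0=C$ be a member of $H_{d,g}$. An {\em $n$-th
order deformation} of $C$ is a closed subscheme $C_n$ of
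$\PP^3\times\Spec k[t]/(t^{n+1})$, flat over $k[t]/(t^{n+1})$, with closed
fiber $C$. Let $C_{n-1}$ be its reduction modulo $t^n$. By flatness, the
sequence
\begin{equation}\label{ses:flat}
0\longrightarrow \cO_C(m)\overset{t^n}{\longrightarrow}\cO_{C_n}(m)
\longrightarrow\cO_{C_{n-1}}(m)\longrightarrow 0
\end{equation}
is exact for every $m$.

The tangent space of $H_{d,g}$ at $[C]$ is $H^0(\cN_C)=\Hom(\cI_C,\cO_C)$.
The first order deformation $C_1$ given by a tangent vector $\varphi$
satisfies $F|_{C_1}=t\varphi(F)$ for every form $F$ vanishing on $C$. If
$H_{d,g}$ is non-singular at $[C]$, then every $C_1$ extends to some
$C_2$.

Finally, suppose that $C$ lies in a fiber $X$ of a smooth projective
morphism $\mathcal X\to U$ and that $H^1(\cN_{C/X})=0$. Then the relative
Hilbert scheme of $\mathcal X/U$ is smooth over $U$ at $[C]$, of relative
dimension $h^0(\cN_{C/X})$.

\subsection{}\label{sub:cubic}
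On a smooth cubic surface $S$ we have $K_S=-\bh$ and $H^1(\cO_S(m))=0$ for
all $m$, and every section of $\cO_S(1)$ is a linear form. For an integral
curve $\Gamma\subset S$, adjunction gives
$\cO_\Gamma(\Gamma)\cong\omega_\Gamma(1)$ and
$\Gamma^2=2p_a(\Gamma)-2+\deg\Gamma$. Thus $\Gamma^2<0$ exactly when
$\Gamma$ is a line, and then $\Gamma^2=-1$.

\begin{lem}\label{lem:vanishing}
Let $\Gamma$ be an integral curve and $E$ a line on $S$. Then
$H^1(\cO_S(\Gamma))=0$. If $\Gamma\cdot E<\deg\Gamma$, then also
$H^1(\cO_S(\Gamma-E))=0$.
\end{lem}

\begin{proof}
Put $M=0$ in the first case and $M=E$ in the second, and consider
$$
0\longrightarrow\cO_S(-M)\longrightarrow\cO_S(\Gamma-M)\longrightarrow
\omega_\Gamma\otimes\cO_S(\bh-M)\longrightarrow 0 .
$$
The left term has no $H^1$, since $H^1(\cO_S)=0$ and $H^0(\cO_E)=k$. The
right term has no $H^1$, since $(\bh-M)\cdot\Gamma>0$.
\end{proof}

Now let $C\subset S=\{f=0\}$ be a member of $H_{d,g}$. From
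$\cN_{C/S}\cong\omega_C(1)$ we get
\begin{equation}\label{eqn:normal}
H^1(\cN_{C/S})=0 \qquad\text{and}\qquad h^0(\cN_{C/S})=d+g-1 .
\end{equation}
Hence the sequence of normal bundles yields an exact sequence
\begin{equation}\label{ses:normal}
0\longrightarrow H^0(\cN_{C/S})\longrightarrow H^0(\cN_C)
\xrightarrow{\ \varphi\mapsto\varphi(f)\ } H^0(\cO_C(3))
\longrightarrow 0 .
\end{equation}

We shall use once the vanishing theorem of Ramanujam \cite{Ramanujam},
which is the surface case of Kawamata--Viehweg vanishing: if $L$ is a nef
divisor with $L^2>0$ on a smooth projective surface, then
$H^1(\cO(-L))=0$.

\section{An obstructed deformation}

This section proves the following statement. It is the case $m=1$ of
\cite[Theorem 1.3]{Nasu19}, and it takes the place of
\cite[Proposition 3.1]{Nasu06}.

\begin{prop}\label{prop:core}
Let $C$ be a member of $H_{d,g}$ lying on a smooth cubic surface $S$.
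Assume that
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\item $C\cdot E=2$ for some line $E\subset S$, and
\item $|C-4\bh|\ne\emptyset$.
\end{enumerate}
Then $H_{d,g}$ is singular at $[C]$.
\end{prop}

Choose linear forms $x,y$ that define $E$, and write the equation of $S$
as
$$
f=xB-yA
$$
with quadratic forms $A$ and $B$.

\subsection{}
We begin with two choices, one in $|C|$ and one in $|C-4\bh|$.

\begin{claim}\label{claim:general}
We may assume that $Z:=C\cap E$ is not cut out on $E$ by any linear
combination of $A$ and $B$.
\end{claim}

\begin{proof}
By (ii) we have $d\ge12>C\cdot E$, so $H^1(\cO_S(C-E))=0$ by Lemma
\ref{lem:vanishing}. Therefore $H^0(\cO_S(C))$ maps onto
$H^0(\cO_E(C))\cong H^0(\cO_E(2))$. The latter space has dimension three,
so it is not spanned by $A$ and $B$. Hence a general member of $|C|$ has
the stated property. It is smooth and connected because $C$ is, and it
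satisfies (i) and (ii). Since the singular locus of $H_{d,g}$ is closed,
the proposition for general members of $|C|$ implies it for $C$.
\end{proof}

\begin{claim}\label{claim:delta}
Some $\delta\in H^0(\cO_S(C-4\bh))$ vanishes to order exactly two along
$E$.
\end{claim}

\begin{proof}
Choose a member $\mu E+\Delta$ of $|C-4\bh|$, where $\Delta$ is effective
and does not contain $E$, with $\mu$ as small as possible. Since
$(C-4\bh)\cdot E=-2$, we have $\mu=2+\Delta\cdot E\ge2$. Suppose that a
component $\Gamma$ of $\Delta$ meets $E$. Then $\cO_E(\Gamma+E)$ has
non-negative degree, and its sections lift to $S$ because
$H^1(\cO_S(\Gamma))=0$. So some member of $|\Gamma+E|$ does not contain
$E$. Substituting it for $\Gamma+E$ lowers $\mu$, a contradiction. Hence
$\Delta\cdot E=0$ and $\mu=2$.
\end{proof}

\subsection{}
We now construct the deformation. Consider the rational section
$$
s=\frac Ax=\frac By
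$$
of $\cO_S(1)$. Since $x$ and $y$ generate the ideal of $E$, it is regular
outside $E$ and has at most a simple pole along $E$. The pole does occur.
Otherwise $A=xs$ and $B=ys$ would vanish on $E$, and $S$ would be singular
along $E$.

Let $\xi$ be a quadratic form whose zero scheme on $E$ is $Z$. The poles
of $s|_C$ are bounded by $Z$, and $\xi$ vanishes on $Z$. Hence
$$
u:=(\xi s)|_C
$$
is a regular section of $\cO_C(3)$. By \eqref{ses:normal}, there is a
first order deformation $C_1$ of $C$ with $f|_{C_1}=tu$. By
\S\ref{sub:deformations}, it suffices to show that $C_1$ does not extend
to the second order. Suppose that it has an extension $C_2$.

\begin{claim}\label{claim:identity}
There are $v_1,v_2\in H^0(\cO_C(4))$ such that
\begin{equation}\label{eqn:on C}
yv_1-xv_2=\xi u \qquad\text{on } C .
\end{equation}
\end{claim}

\begin{proof}
On $C$ we have $xu=\xi A$ and $yu=\xi B$. Therefore the quartics
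$$
F_1=xf-t\xi A \qquad\text{and}\qquad F_2=yf-t\xi B
$$
vanish on $C_1$. By \eqref{ses:flat}, $F_i|_{C_2}=t^2v_i$ for some
$v_i\in H^0(\cO_C(4))$. Moreover, $f|_{C_1}=tu$ gives $(tf)|_{C_2}=t^2u$.
Restricting the polynomial identity $yF_1-xF_2=t\xi f$ to $C_2$, we obtain
$t^2(yv_1-xv_2)=t^2\xi u$. This proves \eqref{eqn:on C}, since the first
map in \eqref{ses:flat} is injective.
\end{proof}

\subsection{}
It remains to carry \eqref{eqn:on C} from $C$ over to $E$. Let
$c\in H^0(\cO_S(C))$ be an equation of $C$, and let $\delta$ be as in
Claim \ref{claim:delta}. Then $s\delta$ is regular on $S$ and vanishes on
$E$. The section $s^2\delta$ of $\cO_S(C-2\bh)$ is also regular, and it is
not identically zero on $E$. As $(C-2\bh)\cdot E=0$, it has no zero on $E$
at all.

Since $H^1(\cO_S)=0$, the sections $v_i\delta\in H^0(\cO_C(C))$ lift to
sections $V_i\in H^0(\cO_S(C))$. By \eqref{eqn:on C}, the section
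$yV_1-xV_2-\xi^2s\delta$ of $\cO_S(C+\bh)$ vanishes on $C$. Hence
\begin{equation}\label{eqn:on S}
yV_1-xV_2-\xi^2s\delta=\ell c \qquad\text{on } S
\end{equation}
for a linear form $\ell$. The left side vanishes on $E$ and $c$ does not,
so $\ell=\alpha x+\beta y$ with $\alpha,\beta\in k$. Multiplying
\eqref{eqn:on S} by $s$, we get an identity of regular sections
$$
\xi^2\,(s^2\delta)=BV_1-AV_2-(\alpha A+\beta B)\,c .
$$

Now restrict to $E$. Each $V_i$ vanishes on the scheme $Z=C\cap E$,
because $V_i|_C=v_i\delta$ and $\delta|_E=0$. As $Z$ is the zero scheme of
$c|_E$, it follows that $V_i|_E$ is a constant multiple of $c|_E$. Thus
$$
\xi^2\,(s^2\delta)=Q\,c \qquad\text{on } E
$$
for a linear combination $Q$ of $A$ and $B$. On $E$, the left side has
divisor $2Z$ and $c$ has divisor $Z$. So $Q$ cuts out $Z$ on $E$, contrary
to Claim \ref{claim:general}. This proves Proposition \ref{prop:core}.
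\qed

\section{Application to non-reduced components}

To deduce the main theorem, we first recall Kleppe's dimension count and
then verify the hypotheses of Proposition \ref{prop:core}.

\begin{lem}[Kleppe \cite{Kleppe87}]\label{lem:dimension}
Let $d>9$.
\begin{enumerate}
\item Every maximal family $W\subset H_{d,g}$ has dimension $d+g+18$.
\item If a member $C$ of $H_{d,g}$ lies on a smooth cubic surface, then
$$
h^0(\cO_C(3))=19+h^1(\cI_C(3)),\qquad
h^0(\cN_C)=d+g+18+h^1(\cI_C(3)).
$$
\end{enumerate}
\end{lem}

\begin{proof}
By B\'ezout's theorem, a curve of degree $d>9$ on a smooth cubic lies on
no other cubic. So the cubic forms span a subspace of dimension $19$ in
$H^0(\cO_C(3))$, with quotient $H^1(\cI_C(3))$. Together with
\eqref{eqn:normal} and \eqref{ses:normal}, this gives (2).

Consider the scheme of pairs $(C,S)$, where $[C]\in H_{d,g}$ and $S$ is a
smooth cubic containing $C$. By \S\ref{sub:deformations} and
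\eqref{eqn:normal}, it is smooth of relative dimension $d+g-1$ over the
$19$-dimensional space of smooth cubics. It maps injectively to $H_{d,g}$.
The closures of the images of its finitely many components are therefore
irreducible of dimension $d+g+18$, and their general members lie on smooth
cubics. One of these closures contains $W$, and by maximality it equals
$W$.
\end{proof}

\begin{lem}\label{lem:line}
Let $d>9$ and $g\ge3d-18$, and let $C$ be a member of $H_{d,g}$ lying on a
smooth cubic surface $S$. If $h^1(\cI_C(3))=1$, then $C$ satisfies
{\rm (i)} and {\rm (ii)} of Proposition {\rm\ref{prop:core}}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dimension} (2) and Riemann--Roch,
$$
h^1(\cO_C(3))=20-(3d+1-g)=g-3d+19>0 .
$$
Since $H^1(\cO_S(3))=0$, the group $H^1(\cO_C(3))$ injects into
$H^2(\cO_S(3\bh-C))$, which is dual to $H^0(\cO_S(C-4\bh))$. This proves
(ii).

Put $L=C-3\bh$. By (ii), the classes $L-\bh$ and $L$ are effective, and
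$L\cdot\bh\ge3$. The exact sequence
$$
0\longrightarrow\cO_{\PP^3}\longrightarrow\cI_C(3)
\longrightarrow\cO_S(-L)\longrightarrow0
$$
shows that $h^1(\cO_S(-L))=1$. If $L$ were nef, we would have
$L^2\ge L\cdot\bh>0$, and this would contradict Ramanujam's theorem. So
there is an integral curve $E$ with $m:=-L\cdot E>0$. As $L$ is effective,
$E^2<0$, and hence $E$ is a line. In the exact sequence
$$
0\longrightarrow\cO_S(-L)\longrightarrow\cO_S(E-L)
\longrightarrow\cO_E(m-1)\longrightarrow0 ,
$$
the middle term has no non-zero section, because $(E-L)\cdot\bh<0$.
Therefore
$$
m=h^0(\cO_E(m-1))\le h^1(\cO_S(-L))=1 .
$$
Thus $m=1$ and $C\cdot E=3-m=2$, which is (i).
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $C$ be a general member of $W$. By Lemma \ref{lem:line} and
Proposition \ref{prop:core}, $H_{d,g}$ is singular at $[C]$. With Lemma
\ref{lem:dimension}, this gives
$$
d+g+18=\dim W\le\dim_{[C]}H_{d,g}<h^0(\cN_C)=d+g+19 .
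$$
Hence $\dim_{[C]}H_{d,g}=\dim W$, and $W$ is an irreducible component of
$(H_{d,g})_{\red}$. If $H_{d,g}$ were reduced at some point of $W$, it
would be reduced at the generic point of $W$. It would then be
non-singular on a dense open subset of $W$, and we have just seen that it
is not.
\end{proof}

\begin{exmp}
Mumford's curves are the smooth members $C$ of $|4\bh+2E|$, where $E$ is a
line on $S$. For them, conditions (i) and (ii) are evident, and $\delta$
is the square of an equation of $E$. Thus Claim \ref{claim:delta} and
Lemma \ref{lem:line} can be omitted in this case.
\end{exmp}

\begin{rem}
Kleppe \cite{Kleppe87} and Ellia \cite{Ellia} conjectured that Theorem
\ref{thm:main} remains true when the hypothesis $h^1(\cI_C(3))=1$ is
replaced by $H^1(\cI_C(3))\ne0$ and $H^1(\cI_C(1))=0$. Nasu
\cite[Theorem 1.2]{Nasu19} proved this under the further assumption
$H^1(\cI_C(2))=0$. Proposition \ref{prop:core} puts no bound on
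$h^1(\cI_C(3))$. When this number exceeds one, however, the singularity of
$H_{d,g}$ at $[C]$ no longer determines its local dimension, and we claim
no new case of the conjecture.
\end{rem}

\end{document}
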